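\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mon}{\vec{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Wg}{Wg}

\title{Quadratic unitary integrals and monotone Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
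\keywords{Hurwitz numbers, matrix models, zeros of partition functions}
\subjclass{Primary 15B52; Secondary 05A15, 60F10, 82B20}

\begin{document}

\begin{abstract}
The Harish-Chandra-Itzykson-Zuber integral is the Laplace transform of a special quadratic form in the entries of a Haar unitary matrix, and its large $N$ expansion is governed by monotone Hurwitz numbers. In this paper we consider arbitrary complex quadratic forms in the entries of any number of Haar unitary matrices. We prove that the Laplace transform has no zeros when the operator norm of the form is below an absolute constant, and that the cumulants of all orders obey the same bound as for Gaussian matrices, up to an exponential factor. As a consequence, the integral of $\exp(N\sum c_{ij}|U_{ij}|^2)$ has an asymptotic expansion in all genera whenever the complex numbers $c_{ij}$ are uniformly small, with no assumption on their structure. The coefficients are monotone Hurwitz numbers refined by bipartite graphs. The genus zero term gives a local large deviation principle at speed $N^2$ for the matrix $(|U_{ij}|^2)$.
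\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Quadratic unitary integrals}

Let $\cC$ be a linear operator on the space of $N\times N$ complex matrices, and consider the integral
\begin{equation}\label{eq:general}
  \int_{\U(N)} e^{N\Tr (U^*\,\cC(U))}\dd U
\end{equation}
against Haar probability measure. The choice $\cC(U)=zAUB$ gives the \emph{Harish-Chandra-Itzykson-Zuber (HCIZ) integral}. If $\cC$ is entrywise multiplication by a matrix $c$, we obtain
\begin{equation}\label{eq:cost}
  \mathcal{I}_N(c)=\int_{\U(N)} \exp\Big(N\sum_{i,j=1}^N c_{ij}|U_{ij}|^2\Big)\dd U .
\end{equation}
This is the Laplace transform of the doubly stochastic matrix $(|U_{ij}|^2)$ of overlaps between a fixed and a random orthonormal basis. It is an HCIZ integral when $c$ has rank one. In that case there is a determinantal formula and an expansion in Schur functions, and neither is available for general $c$.

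The basic problem is to find the behaviour of these integrals as $N\to\infty$. For complex parameters the integrand oscillates, and the first thing to decide is whether the integral can vanish.

\subsection{Monotone Hurwitz numbers}

A tuple $(\rho,\sigma,\tau_1,\dots,\tau_r)$ in the symmetric group $\mathbf{S}_d$ is a \emph{monotone factorization} if
\begin{enumerate}
  \item $\rho\sigma\tau_1\dotsm\tau_r$ is the identity; and
  \item the $\tau_i=(a_i\,b_i)$, $a_i<b_i$, are transpositions with $b_1\le\dots\le b_r$.
\end{enumerate}
It is \emph{transitive} if its terms generate a transitive subgroup. Its genus $g\geq0$ is then given by $r=2g-2+\ell(\rho)+\ell(\sigma)$, where $\ell$ counts cycles. The monotone double Hurwitz number $\mon_g(\alpha,\beta)$ of Goulden, Guay-Paquet and Novak~\cite{GGNpoly,GGNhciz} counts the transitive monotone factorizations of genus $g$ in which $\rho,\sigma$ have cycle types $\alpha,\beta$.

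We need a refinement. Let $\Gamma(\rho,\sigma)$ be the multigraph with a black vertex for each cycle of $\rho$, a white vertex for each cycle of $\sigma$, and, for each $k\in\{1,\dots,d\}$, an edge joining the two cycles that contain $k$. For a bicoloured multigraph $\Gamma$ with $d$ edges, not necessarily connected, let $\mon_g(\Gamma)$ count the transitive monotone factorizations of genus $g$ with $\Gamma(\rho,\sigma)\cong\Gamma$. Summing over all $\Gamma$ with vertex degrees $\alpha,\beta$ recovers $\mon_g(\alpha,\beta)$.

A \emph{kernel} is a bounded measurable function $c\colon[0,1]^2\to\CC$. We identify an $N\times N$ matrix with the corresponding step kernel. The \emph{homomorphism density}~\cite{Lovasz} of $\Gamma$ in $c$ is
\[
  t(\Gamma,c)=\int\prod_{\text{edges }ab}c(x_a,y_b)\prod_{a\text{ black}}\mathrm{d}x_a\prod_{b\text{ white}}\mathrm{d}y_b .
\]
Writing $v(\Gamma)$ for the number of vertices, we put
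\begin{equation}\label{eq:Cgd}
  C_{g,d}(c)=\frac1{d!}\sum_{\Gamma\text{ with $d$ edges}}(-1)^{v(\Gamma)}\mon_g(\Gamma)\,t(\Gamma,c),
  \qquad C_g(c)=\sum_{d\ge1}C_{g,d}(c),
\end{equation}
where the first sum is over isomorphism classes.

\subsection{Previous results}

For Hermitian $A,B$ and real $z$, the leading asymptotics of the HCIZ integral are due to Guionnet and Zeitouni~\cite{GZ}. For complex parameters, Collins~\cite{Collins} proved that each Taylor coefficient of the free energy converges. In~\cite{GGNpoly}, Goulden, Guay-Paquet and Novak found the rational form of the genus $g$ generating function for monotone single Hurwitz numbers. They used it in~\cite{GGNhciz} to show that the HCIZ series of all genera converge in a common disc, and they reduced the convergence of the free energy to the absence of zeros near $z=0$. Novak~\cite{Novak} then obtained the complex expansion of the HCIZ integral on a disc of unspecified radius, starting from its character expansion.

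Beyond the HCIZ case, Collins, Guionnet and Maurel-Segala~\cite{CGM} and Guionnet and Novak~\cite{GN} treated real actions $N\Tr P$, where $P$ is a noncommutative polynomial with small coefficients in Haar unitaries and bounded deterministic matrices. The Gaussian fluctuations of $(|U_{ij}|^2)$ were found by Donati-Martin and Rouault~\cite{DR}.

\subsection{Main results}

For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert-Schmidt norms. Throughout,
\[
  \eps_0=\frac1{1250}.
\]
Let $U_1,\dots,U_m$ be independent Haar unitary matrices of arbitrary sizes $N_1,\dots,N_m$. Let $u\in\CC^D$, $D=\sum N_v^2$, list the entries of the matrices $\sqrt{N_v}\,U_v$, and let $\xi=(u,\bar u)$. Every quadratic form in the entries and their conjugates can be written as $Q_S=\frac12\xi^{T}S\xi$, where $S$ is a complex symmetric matrix of size $2D$. Put
\[
  Z(S)=\EE\, e^{Q_S}.
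\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For all $m$ and all $N_1,\dots,N_m$, if $\|S\|\le\eps_0$ then $Z(S)\neq0$. Moreover, for such $S$ and every symmetric $T$, the directional derivative of $\log Z$ satisfies
\[
  |\partial_T\log Z(S)|\le 52\,\|T\|_1 .
\]
\end{theorem}

The integral~\eqref{eq:general} is the case $m=1$, $S=\left(\begin{smallmatrix}0&\cC^T\\ \cC&0\end{smallmatrix}\right)$. It is therefore nonzero whenever $\cC$ has norm at most $\eps_0$ as an operator on Hilbert-Schmidt space. In particular, $\mathcal{I}_N(c)\ne0$ whenever $\max|c_{ij}|\le\eps_0$. Another example is the principal chiral action $N\sum J_{vw}\Tr U_v^*U_w$, for any complex coupling matrix with $\|J\|\le\eps_0$.

If $u$ were a standard complex Gaussian vector, the $d$th cumulant of $Q_S$ would be at most $\frac12(d-1)!\,\|S\|_2^2\|S\|^{d-2}$ in modulus. Haar matrices satisfy a bound of the same form, with no restriction on $d$ in terms of the sizes.

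\begin{theorem}\label{thm:cumulants}
For every complex symmetric $S$ and every $d\ge2$,
\[
  |\kappa_d(Q_S)|\le 2500^d\,(d-1)!\,\|S\|_2^2\,\|S\|^{d-2}.
\]
\end{theorem}

By Theorem~\ref{thm:main}, the free energy $\cF_N(c)=N^{-2}\log\mathcal{I}_N(c)$, normalized by $\cF_N(0)=0$, is holomorphic on the polydisc $\max|c_{ij}|\le\eps_0$. We show that the genus expansion is valid throughout its interior.

\begin{theorem}\label{thm:expansion}
Let $0<\theta<1$.
\begin{enumerate}[(i)]
  \item Each series $C_g(c)$ converges uniformly over kernels with $\|c\|_{L^\infty}\le\theta\eps_0$.
  \item For each $g\geq 0$ there is a constant $K=K(g,\theta)$ such that, for all $N$ and all complex $N\times N$ matrices with $\max|c_{ij}|\le\theta\eps_0$,
  \[
    \Big|\cF_N(c)-\sum_{h=0}^g\frac{C_h(c)}{N^{2h}}\Big|\le\frac{K}{N^{2g+2}} .
  \]
  \item If such matrices $c_N$ converge in $L^1$ to a kernel $c$, then $\cF_N(c_N)\to C_0(c)$.
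\end{enumerate}
\end{theorem}

Finally, let $\pi_N$ be the random probability measure on $[0,1]^2$ whose density is the step kernel $(N|U_{ij}|^2)$. Let $\operatorname{dist}$ be a metric for weak convergence.

\begin{theorem}\label{thm:ldp}
There is $\delta>0$ such that, for every probability density $p$ on $[0,1]^2$ with uniform marginals and $\|p-1\|_{L^\infty}<\delta$,
\[
  \lim_{\eta\to0}\limsup_{N\to\infty}\frac1{N^2}\log\PP\big(\operatorname{dist}(\pi_N,p)<\eta\big)=-\Lambda(p),
\]
and the same holds with $\liminf$. Here $\Lambda(p)$ is the supremum of $\int cp-C_0(c)$ over real kernels with $\|c\|_{L^\infty}<\eps_0$. The function $\Lambda$ is real analytic on this set of densities, and
\[
  \Lambda(p)=\tfrac12\int(p-1)^2+O(\|p-1\|_{L^\infty}^3).
\]
\end{theorem}

\subsection{Comparison with trace polynomials}

Every $\cC$ can be written as $\cC(U)=\sum_kA_kUB_k$, but the perturbative methods of~\cite{CGM,GN} require $\sum\|A_k\|\|B_k\|$ to be small. This is a much stronger hypothesis than ours. For example, let $H$ be a real Hadamard matrix and let $\cC$ be entrywise multiplication by $c=\eps H$. Then $\cC$ sends the unitary matrix $H/\sqrt N$ to a matrix of operator norm $\eps\sqrt N$, so that $\sum\|A_k\|\|B_k\|\ge\eps\sqrt N$ in every representation. Those methods therefore give no $N$-independent range of entries in~\eqref{eq:cost}, even for real $c$.

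We get around this by replacing $U$ with $XG$, where $G$ is Gaussian and $X$ is integrated against a complex weight. The Gaussian integral can be done exactly. What remains is an action for $X$ whose gradient is a partial trace of a resolvent, and a partial trace is controlled by $\|S\|$ alone. A maximum principle then shows that the integral over $X$ is nonzero.

Several ideas come from earlier work. The matrix $X$ is a relative of the Lagrange multiplier for unitarity used by Br\'ezin and Gross~\cite{BG}, and of the dual variable in Zirnbauer's colour-flavour transformation~\cite{Zirnbauer}. The maximum principle is suggested by the complex Langevin method~\cite{Parisi} with gauge cooling~\cite{SSS}, and uses curvature in the manner of Bakry and \'Emery~\cite{BE}. The interpolation in $1/N$ in Section~\ref{sec:genus} is adapted from Chen, Garza-Vargas, Tropp and van Handel~\cite{CGTV}. The statement for~\eqref{eq:cost} resembles Barvinok's theorem on permanents of matrices with entries close to~$1$~\cite{Barvinok}. Free energies of real Ising models under a spectral condition have recently been studied by Montanari and Ren~\cite{MR}.

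\subsection{The optimal radius?}

The constant $\eps_0$ is not optimal, and we prove nothing about large couplings. No constant greater than $1/4$ is possible. Indeed, for $A=B=\operatorname{diag}(1,-1,\dots,-1)$, the HCIZ integral is a nonvanishing factor times $w^{1-N}\sum_{k\ge N-1}w^k/k!$, where $w=4zN$. By Szeg\H{o}'s analysis of the exponential series~\cite{Szego}, its zeros accumulate at $z=1/4$. We leave open whether Theorem~\ref{thm:main} remains true, with another constant in place of $52$, for every radius below $1/4$.

\subsection{Organization}

The Gaussian representation is established in Section~\ref{sec:gaussian} and the maximum principle in Section~\ref{sec:max}. They are combined in Section~\ref{sec:zero} to prove Theorems~\ref{thm:main} and~\ref{thm:cumulants}. Theorem~\ref{thm:expansion} is proved in Section~\ref{sec:genus}, and Theorem~\ref{thm:ldp} in Section~\ref{sec:ldp}.

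\section{A Gaussian representation of Haar measure}\label{sec:gaussian}

\subsection{The weight}

For a partition $\lambda$, let $h_\lambda$ be the product of its hook lengths, and let $(x)_\lambda=\prod_{(i,j)\in\lambda}(x+j-i)$. Symmetric functions of a matrix are evaluated at its eigenvalues. We use the standard identities~\cite{Macdonald}
\[
  \frac{(\Tr Y)^d}{d!}=\sum_{\lambda\vdash d}\frac{s_\lambda(Y)}{h_\lambda},\qquad s_\lambda(1^N)=\frac{(N)_\lambda}{h_\lambda}.
\]
For an $N\times N$ matrix $Y$, define
\[
  \psi_N(Y)=\sum_{k=0}^N\frac{(N-k)!}{N!}\,e_k(Y),\qquad \Psi_N(Y)=e^{\Tr Y}\psi_N(Y).
\]
The next identity is an instance of Kummer's relation for matrix argument. We include a direct proof.

\begin{lemma}\label{lem:kummer}
We have
\[
  \Psi_N(Y)=\sum_{\ell(\lambda)\le N}\frac{(N+1)_\lambda}{(N)_\lambda}\,\frac{s_\lambda(Y)}{h_\lambda}.
\]
\end{lemma}

\begin{proof}
Put $l_j=\lambda_j+N-j$. Telescoping along each row of $\lambda$ gives $(N+1)_\lambda/(N)_\lambda=\prod_j(l_j+1)/N!$. Let $y_1,\dots,y_N$ be the eigenvalues of $Y$, and let $a_0=\det(y_i^{N-j})$. The operator $\prod_i(1+y_i\partial_{y_i})$ multiplies $a_0s_\lambda=\det(y_i^{l_j})$ by $\prod_j(l_j+1)$. Hence $N!\,a_0$ times the right-hand side equals
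\[
  \prod_i(1+y_i\partial_{y_i})\big(a_0\,e^{\Tr Y}\big)=e^{\Tr Y}\det\big((N-j+1)y_i^{N-j}+y_i^{N-j+1}\big).
\]
Expand the determinant by linearity in the columns. A term vanishes unless the higher power is chosen in exactly the first $k$ columns, for some $k$. That term is $(N-k)!\,a_0e_k(Y)$.
\end{proof}

\begin{lemma}\label{lem:weight}
If $\|Y\|<(N+1)/4$, then $\Psi_N(Y)\ne0$, and for every matrix $E$,
\[
  |\partial_E\log\Psi_N(Y)|\le\Big(1+\frac1{(N+1)/4-\|Y\|}\Big)\|E\|_1 .
\]
\end{lemma}

\begin{proof}
The function $\psi_N$ is symmetric and affine in each eigenvalue. By the Grace-Walsh-Szeg\H{o} coincidence theorem~\cite{RS}, there is $y$ with $|y|\le\|Y\|$ such that $\psi_N(Y)=\psi_N(yI)=\sum_{k\le N}y^k/k!$. This is nonzero, because
\[
  \Big|1-e^{-y}\sum_{k\le N}\frac{y^k}{k!}\Big|=\Big|\int_0^y\frac{e^{-s}s^N}{N!}\dd s\Big|
  \le\frac{e^{|y|}|y|^{N+1}}{(N+1)!}\le\Big(\frac{e^{5/4}}4\Big)^{N+1}<1 .
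\]
Now let $E$ have rank one and norm one. Every minor of $Y+zE$ is affine in $z$, so $\psi_N(Y+zE)$ is affine in $z$. It has no zero with $|z|<(N+1)/4-\|Y\|$, so the reciprocal of this radius bounds its logarithmic derivative at $z=0$. Together with $|\Tr E|\le1$, this proves the inequality for such $E$. The general case follows from the singular value decomposition.
\end{proof}

\subsection{The representation}

For a matrix $V$ of size $N+1$, let $[V]$ denote its upper left $N\times N$ corner. Let $G$ be an $N\times N$ matrix of independent centred circular complex Gaussians with $\EE|G_{ij}|^2=1/N$.

\begin{proposition}\label{prop:rep}
For every $R>0$ and every polynomial $F$ in the entries of two matrices,
\[
  \int_{\U(N)}F(U,\bar U)\dd U=\int_{\SU(N+1)}\Psi_N\Big(\frac NR[V^{-1}]\Big)\;\EE\,F\big(R[V]G,\bar G\big)\dd V .
\]
\end{proposition}

\begin{proof}
By polarization it suffices to take $F(U,\bar U)=(\Tr AU)^a(\Tr BU^*)^b$. Both sides vanish unless $a=b$, so let $a=b=d$. We use Schur orthogonality in the form
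\[
  \int_{\U(M)} s_\lambda(AU)s_\mu(BU^{-1})\dd U=\delta_{\lambda\mu}\frac{s_\lambda(AB)}{s_\lambda(1^M)},\qquad \ell(\lambda),\ell(\mu)\le M.
\]
With $M=N$, it shows that the left-hand side is
\begin{equation}\label{eq:haar}
  d!^2\sum_{\lambda\vdash d,\ \ell(\lambda)\le N}\frac{s_\lambda(AB)}{h_\lambda(N)_\lambda}.
\end{equation}
On the right-hand side, Wick's formula gives
\[
  \EE\,F\big(R[V]G,\bar G\big)=d!\Big(\frac RN\Tr BA[V]\Big)^d=d!^2\Big(\frac RN\Big)^d\sum_{\lambda\vdash d,\ \ell(\lambda)\le N}\frac{s_\lambda(BA[V])}{h_\lambda}.
\]
Partitions with at most $N$ parts label pairwise inequivalent irreducible representations of $\SU(N+1)$, so orthogonality holds for them on that group. Padding $BA$ and the identity matrix with a zero row and column, we get
\[
  \int_{\SU(N+1)}s_\lambda(BA[V])\,s_\mu([V^{-1}])\dd V=\delta_{\lambda\mu}\frac{h_\lambda\,s_\lambda(AB)}{(N+1)_\lambda}.
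\]
Expanding $\Psi_N$ by Lemma~\ref{lem:kummer} and integrating term by term, we obtain~\eqref{eq:haar} again.
\end{proof}

The reason for using $\SU(N+1)$ here, and not $\U(N)$, is that the argument of the next section needs a group with no flat direction.

\section{A maximum principle}\label{sec:max}

Fix integers $M_1,\dots,M_m\ge2$, and let $\bK=\prod_v\SU(M_v)$ and $\bG=\prod_v\SL(M_v,\CC)$. For $r>1$, put
\[
  \Omega_r=\{V\in\bG:\ \|V_v\|\,\|V_v^{-1}\|<r\ \text{ for all }v\}.
\]
This is a connected neighbourhood of $\bK$, invariant under multiplication by $\bK$ on both sides. Since $\det V_v=1$, we have $\|V_v\|,\|V_v^{-1}\|\le r$ on its closure $\Om_r$, which is therefore compact. For a traceless matrix $E$ of size $M_v$, let $D_E$ denote differentiation along $V_v\mapsto e^{sE}V_v$ at $s=0$. On holomorphic functions, $D_E$ is complex linear in $E$.

Throughout this section, $\Phi$ is holomorphic near $\Om_2$, and we assume that there is $\eps<1/6$ with
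\begin{equation}\label{eq:gradient}
  |D_E\Phi|\le\eps M_v\|E\|_1\quad\text{on }\Om_2,\text{ for all $v$ and all traceless $E$ of size $M_v$.}
\end{equation}
Define
\[
  \Delta=\sum_{\chi}D_\chi^2,\qquad L=\Delta+\sum_\chi(D_\chi\Phi)D_\chi,
\]
where $\chi$ runs over a basis of $\bigoplus_v\mathfrak{su}(M_v)$ that is orthonormal for the form $-\Tr\chi\chi'$. The tensor $\sum\chi\otimes\chi$ does not depend on the basis, and it is invariant under conjugation by $\bG$.

\begin{lemma}\label{lem:max}
If $f$ is holomorphic near $\Om_2$ and not constant on $\Omega_2$, then $\re Lf<0$ at some point of $\Om_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the point.} Put $a=\log2$. By the singular value decomposition, $\Om_2$ consists of the points $ke^Hk'$ with $k,k'\in\bK$ and $H\in P$. Here $P$ is the polytope of tuples of real traceless diagonal matrices $H_v$ in each of which the diagonal entries differ by at most $a$.

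The function $H\mapsto\max_{k,k'}\re f(ke^Hk')$ is convex on $P$. This follows from the three lines theorem applied to $\exp f(ke^{H_0+z(H_1-H_0)}k')$, since the imaginary part of $z$ can be absorbed into $k$. Hence $\re f$ attains its maximum over $\Om_2$ at a point $V=ke^Hk'$ with $H$ a vertex of $P$. Each factor of $P$ is the projection of a cube $[0,a]^{M_v}$ along its main diagonal. So each $H_v$ has exactly two distinct entries, and they differ by $a$.

Define
\[
  w(g)=f(ke^{H/2}ge^{H/2}k'),\qquad \varphi(g)=\Phi(ke^{H/2}ge^{H/2}k').
\]
By the invariance of $\sum\chi\otimes\chi$,
\begin{equation}\label{eq:Lw}
  Lf(V)=\sum_\chi\big(D_\chi^2w+D_\chi\varphi\,D_\chi w\big)(1).
\end{equation}
Call $g$ \emph{admissible} if $e^{H/2}ge^{H/2}\in\Om_2$. Then $\re w(g)\le\re w(1)$ for admissible $g$.

\emph{Step 2: the contribution of one factor.} Fix $v$ and suppress it from the notation. Let $I$ and $J$ be the sets of positions of the larger and the smaller entry of $H$. Write $D_Ew(1)=\Tr\Theta E$ with $\Theta$ traceless. We use three families of admissible curves.

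First, for $i\in I$, $j\in J$ and $|\zeta|=1$, let $\chi=(\zeta E_{ij}-\bar\zeta E_{ji})/\sqrt2$, where the $E_{ij}$ are matrix units. Put
\begin{align*}
  A&=e^{-H/2}\chi e^{H/2}=(e^{-a/2}\zeta E_{ij}-e^{a/2}\bar\zeta E_{ji})/\sqrt2,\\
  B&=e^{H/2}\chi e^{-H/2}=(e^{a/2}\zeta E_{ij}-e^{-a/2}\bar\zeta E_{ji})/\sqrt2 .
\end{align*}
Since $e^{H/2}e^{sA}e^{s'B}e^{H/2}=e^{s\chi}e^He^{s'\chi}$, the point $e^{sA}e^{s'B}$ is admissible for all real $s,s'$. The first derivatives give $\re\Tr\Theta A=\re\Tr\Theta B=0$ for all $\zeta$, whence $\Theta_{ij}=\Theta_{ji}=0$. We also have
\[
  A+B=2\cosh(a/2)\,\chi,\qquad [A,B]=\sinh(a)\,(E_{ii}-E_{jj}),
\]
and $e^{sA}e^{sB}=\exp\big(s(A+B)+\frac{s^2}2[A,B]+O(s^3)\big)$. The second derivative of $\re w$ along this curve is nonpositive at $s=0$. As $\tanh(a/2)=1/3$, this says that
\begin{equation}\label{eq:offdiag}
  \re D_\chi^2w(1)\le-\tfrac16\re(\Theta_{ii}-\Theta_{jj}).
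\end{equation}

Second, if $\chi\in\mathfrak{su}(M)$ commutes with $H$, then $e^{s\chi}$ is admissible for all real $s$. Hence $\re\Tr\Theta\chi=0$ and $\re D_\chi^2w(1)\le0$. Since $\Theta$ is block diagonal and traceless, it follows that $\Theta$ is Hermitian.

Third, let $x$ be a unit vector supported on $I$. Then $\exp s(M^{-1}-xx^*)$ is admissible for small $s\ge0$, because it does not increase the spread of the eigenvalues of $H$. Hence $x^*\Theta x\ge0$. In the same way $x^*\Theta x\le0$ for $x$ supported on $J$. Thus, if $\vartheta=\sum_{i\in I}\Theta_{ii}=-\sum_{j\in J}\Theta_{jj}$, then $\|\Theta\|_1=2\vartheta$.

Now choose the orthonormal basis to consist of the elements of the first family with $\zeta=1,\sqrt{-1}$, together with elements commuting with $H$. Summing~\eqref{eq:offdiag} gives
\[
  \re\sum_\chi D_\chi^2w(1)\le-\tfrac13\sum_{i\in I,\,j\in J}(\Theta_{ii}-\Theta_{jj})=-\tfrac13M\vartheta .
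\]
For the first order term, we have $\sum_\chi(\Tr\Theta\chi)\chi=-\Theta$, and $\Theta$ commutes with $H$. So~\eqref{eq:gradient} gives
\[
  \Big|\sum_\chi D_\chi\varphi\,D_\chi w\Big|(1)=|D_\Theta\varphi(1)|=|D_{k\Theta k^{-1}}\Phi(V)|\le2\eps M\vartheta .
\]
Adding the contributions of all factors to~\eqref{eq:Lw}, we obtain
\[
  \re Lf(V)\le-\big(\tfrac13-2\eps\big)\sum_vM_v\vartheta_v .
\]

\emph{Step 3: strictness.} Suppose that every $\vartheta_v$ is zero, so that the differential of $f$ vanishes at $V$. The function $z\mapsto f(ke^{zH}k')$ is holomorphic near the strip $|\re z|\le1$. Its real part is maximal on the strip at $z=1$, and its derivative vanishes there. By Hopf's lemma it is constant. Then $\re f$ attains its maximum at the interior point $kk'$, so $f$ is constant on $\Omega_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:state}
Under~\eqref{eq:gradient}, we have $\int_\bK e^\Phi\ne0$. Moreover, for every $F$ holomorphic near $\Om_2$,
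\[
  \Big|\int_\bK Fe^\Phi\Big|\le\max_{\Om_2}|F|\cdot\Big|\int_\bK e^\Phi\Big| .
\]
\end{proposition}

\begin{proof}
Choose $r>2$ such that $\Phi$ and $F$ are holomorphic near $\Om_r$. Let $\cA$ be the Hilbert space of holomorphic functions on $\Omega_r$ that are square integrable for the Haar measure of $\bG$. Convergence in $\cA$ implies locally uniform convergence of all derivatives.

The group $\bK$ acts unitarily on $\cA$ by left translation. A function in $\cA$ is determined by its restriction to $\bK$, so each isotypic component $\cA_\pi$ is finite-dimensional. On $\cA_\pi$, the operator $-\Delta$ is the Casimir scalar $c_\pi\ge0$, and the $D_\chi$ are skew-adjoint, so they have norm at most $\sqrt{c_\pi}$. Only finitely many $c_\pi$ lie below any given bound. Hence $W=(1-\Delta)^{-1}$ and the operators $D_\chi W$ are compact. The functions $D_\chi\Phi$ are bounded on $\Omega_r$, so
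\[
  LW=-1+W+\sum_\chi(D_\chi\Phi)D_\chi W
\]
is a Fredholm operator of index zero on $\cA$.

By Lemma~\ref{lem:max}, the equation $Lf=0$ has only constant solutions in $\cA$, and $Lf=1$ has none. So $LW$ has a one-dimensional kernel, and its range is a complement to the constants. Thus
\[
  F=Lf+b
\]
for some $f\in\cA$ and $b\in\CC$. Let $|\zeta|=1$. Applying Lemma~\ref{lem:max} to $\zeta f$ if $f$ is not constant, we find a point of $\Om_2$ at which $\re\zeta F\le\re\zeta b$. Choosing $\zeta$ with $\zeta b=-|b|$ gives $|b|\le\max_{\Om_2}|F|$.

Finally, $e^\Phi Lf=\sum_\chi D_\chi(e^\Phi D_\chi f)$ has integral zero over $\bK$. Therefore $\int_\bK Fe^\Phi=b\int_\bK e^\Phi$, which is the stated inequality. The choice $F=e^{-\Phi}$ shows that $\int_\bK e^\Phi\ne0$.
\end{proof}

\section{Non-vanishing and cumulants}\label{sec:zero}

We are now able to prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
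Take $M_v=N_v+1$ and $R=48$. For $V\in\bG$, let $X$ be the operator on $\CC^D$ that multiplies the $v$th matrix on the left by $48[V_v]$, and put
\[
  \cX=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}.
\]
Applying Proposition~\ref{prop:rep} to each $U_v$ replaces $\xi$ by $\xi'=(Xg,\bar g)$, where $g$ is a standard complex Gaussian vector in $\CC^D$. We have $\EE\,\xi'\xi'^T=\cX$, so $\EE\exp(\frac12\xi'^TS\xi')=\det(1-\cX S)^{-1/2}$ for small $S$. Comparing Taylor coefficients in $S$, we obtain
\begin{equation}\label{eq:dual}
  Z(S)=\int_\bK e^{\Phi},\qquad
  \Phi=\sum_v\log\Psi_{N_v}\Big(\frac{N_v}{48}[V_v^{-1}]\Big)-\frac12\Tr\log(1-\cX S).
\end{equation}
This holds for $\|S\|<1/48$, since both sides are holomorphic there.

Let $\|S\|\le\eps_0$. On $\Om_2$ we have $\|\cX\|\le96$, and the argument of $\Psi_{N_v}$ has norm at most $N_v/24$. By Lemma~\ref{lem:weight}, $\Phi$ is holomorphic near $\Om_2$.

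To check~\eqref{eq:gradient}, fix $v$, write $N=N_v$, and apply $D_E$. The derivative of the argument of $\Psi_N$ is $-\frac N{48}[V_v^{-1}E]$, which has trace norm at most $\frac N{24}\|E\|_1$. By Lemma~\ref{lem:weight}, the first term of $\Phi$ contributes at most
\[
  \frac N{24}\Big(1+\frac{24}{5N+6}\Big)\|E\|_1\le\frac{N+1}{12}\|E\|_1 ,
\]
where we used $24N\le(N+2)(5N+6)$. Left multiplication by a matrix is the direct sum of $N$ copies of that matrix, so $\|D_E\cX\|_1\le2N\cdot96\|E\|_1$. Hence the second term contributes
\[
  \tfrac12\big|\Tr\big((D_E\cX)\,S(1-\cX S)^{-1}\big)\big|\le\frac{96\,\eps_0}{1-96\,\eps_0}N\|E\|_1=\frac{96}{1154}N\|E\|_1 .
\]
Since $\frac1{12}+\frac{96}{1154}<\frac16$, condition~\eqref{eq:gradient} holds. Proposition~\ref{prop:state} gives $Z(S)\neq0$.

Differentiating~\eqref{eq:dual} gives $\partial_TZ=\int_\bK Fe^\Phi$ with $F=\frac12\Tr\big(T(1-\cX S)^{-1}\cX\big)$. On $\Om_2$ we have $|F|\le48(1-96\eps_0)^{-1}\|T\|_1\le52\|T\|_1$, and Proposition~\ref{prop:state} completes the proof.
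\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cumulants}]
Let $\|S_0\|\le\eps_0/2$. Theorem~\ref{thm:main} and Cauchy's estimate give
\[
  |\partial_T\partial_{T'}\log Z(S_0)|\le\frac{104}{\eps_0}\|T\|_1\|T'\| .
\]
Extend this symmetric bilinear form to all matrices by symmetrizing $T$ and $T'$, which increases neither norm, and write it as $\Tr(T\,\mathcal{H}(T'))$. The linear map $\mathcal{H}$ has norm at most $104/\eps_0$ for the operator norm. By the symmetry of the form, it has the same bound for the trace norm. By interpolation between Schatten classes~\cite{Simon}, it has the same bound for the Hilbert-Schmidt norm. Hence
\[
  \Big|\sum_{d\ge2}\kappa_d(Q_S)\frac{z^{d-2}}{(d-2)!}\Big|=\Big|\frac{\mathrm{d}^2}{\mathrm{d}z^2}\log Z(zS)\Big|\le\frac{104}{\eps_0}\|S\|_2^2
\]
whenever $|z|\,\|S\|\le1/2500$. The result follows from Cauchy's estimate, since $104/\eps_0\le2500^2$.
\end{proof}

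\section{The genus expansion}\label{sec:genus}

For the integral~\eqref{eq:cost}, the matrix $S$ has $\|S\|=\max|c_{ij}|$ and $\|S\|_1=2\sum|c_{ij}|$. So Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:lipschitz}
  |\cF_N(c)-\cF_N(c')|\le104\,\|c-c'\|_{L^1}
\end{equation}
for matrices with entries of modulus at most $\eps_0$. In particular $|\cF_N|\le1$ on this polydisc. Let $\cF_{N,d}$ be the homogeneous part of degree $d$ in the Taylor series of $\cF_N$. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
  |\cF_{N,d}(c)|\le(\|c\|_{L^\infty}/\eps_0)^d\qquad\text{for all $N$ and $d$.}
\end{equation}

\subsection{Taylor coefficients}

The following computation is that of~\cite{GGNhciz}, with homomorphism densities in place of power sums.

\begin{lemma}\label{lem:taylor}
For $d\le N$, we have $\cF_{N,d}(c)=\sum_{h\ge0}N^{-2h}C_{h,d}(c)$.
\end{lemma}

\begin{proof}
The Weingarten formula~\cite{CS} states that $\int\prod_{k=1}^d|U_{i_kj_k}|^2\dd U$ is the sum of $\Wg(\rho\sigma)$ over all $\rho,\sigma\in\mathbf{S}_d$ with $i\circ\rho=i$ and $j\circ\sigma=j$. For $d\le N$, by~\cite{MN}, $N^d\Wg(\rho\sigma)$ is the absolutely convergent sum of $(-N)^{-r}$ over all monotone factorizations $(\rho,\sigma,\tau_1,\dots,\tau_r)$. Summing over $i$ and $j$, we find that the $d$th moment of $N\sum c_{ij}|U_{ij}|^2$ is
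\[
  \sum(-1)^rN^{\ell(\rho)+\ell(\sigma)-r}\,t(\Gamma(\rho,\sigma),c),
\]
summed over all monotone factorizations in $\mathbf{S}_d$. A monotone factorization is equivalent to the collection of its restrictions to its orbits, because monotonicity fixes the relative order of transpositions in different orbits. The summand is multiplicative over orbits. So the $d$th cumulant is the same sum restricted to transitive factorizations. The result follows on substituting $r=2h-2+\ell(\rho)+\ell(\sigma)$.
\end{proof}

A factorization of genus $h$ has $r\le2h+2d-2$, and $\sigma$ is determined by its other terms. This gives the crude bound
\begin{equation}\label{eq:crude}
  |C_{h,d}(c)|\le\sum_{r=0}^{2h+2d-2}\binom d2^{r}\le d^{4h+4d}\qquad\text{for }\|c\|_{L^\infty}\le1 .
\end{equation}

\subsection{Bounds in each genus}

We now transfer~\eqref{eq:cauchy} to the individual genera. The tool is the following lemma, in the spirit of~\cite{CGTV}.

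\begin{lemma}\label{lem:markov}
Let $p$ be a complex polynomial of degree at most $q$, where $q\geq 1$. If $|p(1/n)|\le B$ for all integers $n\ge2q^2$, then $|[x^j]p|\le2B(4q^4)^j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\|p\|$ be the maximum of $|p|$ on $[0,1/(2q^2)]$. The Markov brothers' inequality~\cite{RS} on this interval reads $\|p'\|\le4q^4\|p\|$. Every point of the interval is within $1/(8q^4)$ of some $1/n$ with $n\ge2q^2$. Hence $\|p\|\le B+\frac12\|p\|$, so $\|p\|\le2B$. Now apply Markov's inequality $j$ times.
\end{proof}

\begin{proposition}\label{prop:genusbound}
For every kernel $c$ and all $h\ge0$, $d\ge1$,
\[
  |C_{h,d}(c)|\le8\,(6d)^{16h}\,(\|c\|_{L^\infty}/\eps_0)^d .
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\|c\|_{L^\infty}=\eps_0$. The cases $d=1$ and $h>d$ follow from~\eqref{eq:crude}, so let $d\ge2$ and $h\le d$.

Let $c^{(n)}$ be the random $n\times n$ matrix $(c(x_i,y_j))$, where $x_1,\dots,x_n,y_1,\dots,y_n$ are independent and uniform on $[0,1]$. The density $t(\Gamma,c^{(n)})$ is an average over assignments of indices to the vertices of $\Gamma$. Grouping these according to which indices coincide, we see that $\EE\,t(\Gamma,c^{(n)})$ is a polynomial in $1/n$ of degree at most $v(\Gamma)\le2d$, with constant term $t(\Gamma,c)$. So there are polynomials $p_j$ of degree at most $2d$ with
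\[
  p_j(1/n)=\EE\,C_{j,d}(c^{(n)}),\qquad p_j(0)=C_{j,d}(c).
\]
The polynomial
\[
  P(x,y)=\sum_{j=0}^d(xy)^{2j}p_j(x)
\]
has degree at most $q=4d$ in each variable.

Let $n,k\ge2q^2$, and replace each entry of $c^{(n)}$ by a constant $k\times k$ block. This gives a matrix of size $N=nk\ge d^4$ with the same step kernel. Apply Lemma~\ref{lem:taylor} to this matrix and take expectations. By~\eqref{eq:cauchy} and~\eqref{eq:crude},
\[
  |P(1/n,1/k)|\le1+\sum_{j>d}d^{4j+4d}d^{-8j}\le2 .
\]
Note that $4q^4\le(6d)^4$. Lemma~\ref{lem:markov} in the variable $y$ gives $|n^{-2h}p_h(1/n)|\le4(6d)^{8h}$ for all $n\geq2q^2$. A second application, to the coefficient of $x^{2h}$ in $x^{2h}p_h(x)$, gives $|p_h(0)|\le8(6d)^{16h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Part (i) is immediate from Proposition~\ref{prop:genusbound}. For part (ii), put
\[
  R_d=\cF_{N,d}(c)-\sum_{h\le g}N^{-2h}C_{h,d}(c),\qquad \beta=(12d)^{16}/N^2 .
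\]
If $\beta\le1$, then $d\le N$, and Lemma~\ref{lem:taylor} and Proposition~\ref{prop:genusbound} give
\[
  |R_d|\le8\theta^d\sum_{h>g}(2^{-16}\beta)^h\le16\,\theta^d\beta^{g+1}.
\]
If $\beta>1$, we bound each term of $R_d$ separately, by~\eqref{eq:cauchy} and Proposition~\ref{prop:genusbound}, and get $|R_d|\le(8g+9)\theta^d\beta^{g+1}$. Summing over $d$ proves (ii), with
\[
  K=(8g+16)\sum_{d\ge1}\theta^d(12d)^{16(g+1)} .
\]
Finally, each $t(\Gamma,\cdot)$ is continuous for the $L^1$ norm on uniformly bounded sets of kernels. So $C_0(c_N)\to C_0(c)$ by part (i), and part (iii) follows from part (ii).
\end{proof}

\section{Large deviations}\label{sec:ldp}

For a kernel $c$, let $\bar c_N$ be the $N\times N$ matrix of its averages over the cells of the grid. Then $\bar c_N\to c$ in $L^1$, and $N^2\int c\dd\pi_N=N\sum(\bar c_N)_{ij}|U_{ij}|^2$. So Theorem~\ref{thm:expansion} gives
\begin{equation}\label{eq:laplace}
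  \lim_{N\to\infty}\frac1{N^2}\log\EE\exp\Big(N^2\int c\dd\pi_N\Big)=C_0(c),\qquad\|c\|_{L^\infty}<\eps_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
By~\eqref{eq:laplace}, the function $C_0$ inherits the bound~\eqref{eq:lipschitz} and is convex on real kernels. Its derivative therefore has the form $\partial_eC_0(c)=\int e\,\nabla C_0(c)$, with $\|\nabla C_0(c)\|_{L^\infty}\le104$. Each $\nabla C_{0,d}$ is a continuous polynomial map from $L^\infty$ to itself, and Cauchy's estimate bounds it by $104(\|c\|_{L^\infty}/\eps_0)^{d-1}$. So $\nabla C_0$ is a holomorphic map from the open ball into $L^\infty$.

Since $\pi_N$ has uniform marginals, $C_0(c+e)=C_0(c)+\int e$ for small $e$ of the form $e_1(x)+e_2(y)$. Hence $\nabla C_0(c)-1$ lies in the closed subspace $L^\infty_0$ of kernels with zero marginals. Listing the factorizations in $\mathbf{S}_1$ and $\mathbf{S}_2$ gives $C_{0,1}(c)=\int c$ and
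\[
  2C_{0,2}(c)=\int c^2-\int\Big(\int c\dd y\Big)^2\mathrm{d}x-\int\Big(\int c\dd x\Big)^2\mathrm{d}y+\Big(\int c\Big)^2 .
\]
Thus $\nabla C_0(c)=1+c+O(\|c\|_{L^\infty}^2)$ on $L_0^\infty$. By the inverse function theorem, for $p$ as in the statement and $\delta$ small, there is a real $c\in L^\infty_0$, depending analytically on $p$, with $\|c\|_{L^\infty}<\eps_0$ and $\nabla C_0(c)=p$. By convexity, $\Lambda(p)=\int cp-C_0(c)$. This gives the analyticity of $\Lambda$ and its expansion.

For the upper bound, let $c'$ be real and continuous with $\|c'\|_{L^\infty}\le\|c\|_{L^\infty}$. By Chebyshev's inequality and~\eqref{eq:laplace}, the limit with $\limsup$ is at most $C_0(c')-\int c'p$. Letting $c'\to c$ in $L^1$ gives the bound $-\Lambda(p)$.

For the lower bound, let $\tilde\PP$ be the probability measure whose density with respect to $\PP$ is proportional to $\exp(N^2\int c\dd\pi_N)$. For a real kernel $e$ and small real $s$, equation~\eqref{eq:laplace} gives
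\[
  \frac1{N^2}\log\tilde\EE\exp\Big(N^2s\int e\dd\pi_N\Big)\longrightarrow C_0(c+se)-C_0(c)=s\int ep+O(s^2).
\]
By Chebyshev's inequality, $\int e\dd\pi_N\to\int ep$ in $\tilde\PP$-probability. Apply this to continuous $e$ and to $e=c$. For any $\eta,\eta'>0$, it shows that the event
\[
  \operatorname{dist}(\pi_N,p)<\eta,\qquad\int c\dd\pi_N<\int cp+\eta'
\]
has $\tilde\PP$-probability tending to one. On this event,
\[
  \frac{\mathrm{d}\PP}{\mathrm{d}\tilde\PP}\ge\exp\big(-N^2(\Lambda(p)+\eta'+o(1))\big).
\]
Letting $\eta'\to0$ completes the proof.
\end{proof}

\end{document}
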